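\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\cZ{{\mathcal Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}

\title[Higher syzygies of ruled surfaces]{An elementary proof of Park's theorem on higher syzygies of ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a ruled surface with invariant $e\geq 0$ over a curve of genus $g\geq1$, and let $L\equiv aC_0+bf$ with $a\geq1$. We show by interpolation at general points of the curve that $L$ has property $N_p$ whenever $b-ae\geq 2g+1+p$. If $e\geq1$ and $b-ae=2g+p$, then $L$ has property $N_p$ exactly when its restriction to $C_0$ does. These statements contain the main theorem of E. Park's paper \emph{On higher syzygies of ruled surfaces}, and the first was conjectured there. The proof uses no semistability theory and works in every characteristic.
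\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The subject of this note is the minimal free resolution of a ruled surface over a curve of positive genus. Given an ample and globally generated line bundle $L$ on a smooth projective variety $Y$, regard $R=\bigoplus_{q\geq0}H^0(Y,L^q)$ as a module over $S=\operatorname{Sym}H^0(Y,L)$. Write $k_{i,j}$ for the number of summands $S(-i-j)$ in the $i$-th term of its minimal free resolution.

\begin{definition}[Green--Lazarsfeld]
$L$ has \emph{property $N_p$} if $k_{i,j}=0$ whenever $i\leq p$ and $j\geq2$.
\end{definition}

\noindent Thus $N_0$ says that $R$ is generated in degree one, which forces $L$ to be very ample. Property $N_1$ adds that the ideal of $Y$ is generated by quadrics, and each further $N_p$ adds one step of linear syzygies. The model for all results on $N_p$ is the case of curves.

\begin{theorem}[Green \cite{Green}, Green--Lazarsfeld \cite{GL}]\label{thm:curves}
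Let $A$ be a line bundle on a smooth complex projective curve $C$ of genus $g\geq2$.
\begin{enumerate}
\item If $\deg A\geq2g+1+p$, then $A$ has property $N_p$.
\item If $\deg A=2g+p$ with $p\geq1$, then $N_p$ fails exactly when $C$ is hyperelliptic or $H^0(C,A\otimes K_C^{-1})\neq0$.
\end{enumerate}
\end{theorem}

Now let $\pi:X\to C$ be a ruled surface. As in \cite[V.2]{H}, $f$ is a fiber, $C_0$ is a minimal section and $e=-C_0^2$. For $L\equiv aC_0+bf$, the restriction $L_C=L|_{C_0}$ has degree $b-ae$. After work of Butler \cite{Butler} and, for $g=1$, of Gallego and Purnaprajna \cite{GP}, Park proved that the syzygies of $L$ follow those of $L_C$ in the following range.

\begin{theorem}[{Park \cite[Theorem 1.8]{P1}}]\label{thm:Park}
Let $X$ be a complex ruled surface over a curve of genus $g\geq2$, and let $L\equiv aC_0+bf$.
\begin{enumerate}
\item If $0\leq e\leq g-3$, $a\geq p+2$ and $b-ae\geq3g-1-e+p$, then $L$ has property $N_p$.
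\item If $e\geq g-2$, $a\geq p+2$ and $b-ae\geq2g+1+p$, then $L$ has property $N_p$.
\item If $e\geq g-1$, $a\geq p+3$ and $b-ae=2g+p$, then $N_p$ for $L$ is equivalent to $N_p$ for $L_C$.
\end{enumerate}
\end{theorem}

\noindent In the sequel \cite{P2}, Park used the same method to relax $a\geq p+2$ to $a\geq1$ in (1) and (2), and to show that $N_p$ passes from $L$ to $L_C$ when $b-ae\geq\max\{2g+1,\frac32g+p\}$. These are the only proofs of Theorem \ref{thm:Park}, or of its parts, that we know. They rest on Butler's slope bound for kernel bundles, on the semistability of tensor products in characteristic zero, on slope estimates for direct images obtained from relative regularity, and on Theorem \ref{thm:curves}(1). The case distinction comes from a quadratic inequality between slopes.

We give a proof that needs none of these results. Apart from the Koszul complex, it uses Riemann--Roch, Serre duality, and semicontinuity and base change. It also yields a simpler and stronger statement.

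\begin{theorem}\label{thm:main}
Let $X$ be a ruled surface with $e\geq0$ over a curve of genus $g\geq1$, over any algebraically closed field. Let $L\equiv aC_0+bf$ with $a\geq1$, and let $p\geq0$.
\begin{enumerate}
\item If $b-ae\geq2g+1+p$, then $L$ has property $N_p$.
\item If $e\geq1$ and $b-ae=2g+p$, then $N_p$ for $L$ is equivalent to $N_p$ for $L_C$.
\end{enumerate}
\end{theorem}

\noindent This contains all of Theorem \ref{thm:Park}. Indeed $3g-1-e+p>2g+1+p$ when $e\leq g-3$, while $g-2\geq0$ and $g-1\geq1$. Part (1) is Conjecture 1 of \cite[\S4]{P1}; see \cite{Butler,P2,P3} for earlier cases, which include $p\leq1$. Over $\C$, part (2) and Theorem \ref{thm:curves}(2) give Conjecture 2 of \cite[\S4]{P1} for $e,p\geq1$. The hypothesis $e\geq1$ cannot be dropped (Example \ref{ex:ezero}).

Park's theorem on elliptic ruled surfaces with $e\geq0$ and his result on adjoint bundles follow, the latter with a better bound.

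\begin{corollary}[{Park \cite[Theorem 1.4(1)]{P1}}]\label{cor:elliptic}
For $g=1$ and $e\geq0$, the line bundles with property $N_p$ are exactly those with $a\geq1$ and $b-ae\geq p+3$.
\end{corollary}

\begin{corollary}\label{cor:Mukai}
Let $g\geq1$ and $e\geq0$. If $H_1,\dots,H_q$ are ample on $X$ and $q\geq\max\{3,p+3-e\}$, then $K_X+H_1+\dots+H_q$ has property $N_p$.
\end{corollary}

\begin{remark}
Mukai conjectured that $K_X+(p+4)H$ has property $N_p$ for every ample $H$ on a smooth projective surface. This is false in general \cite{CP}. Corollary \ref{cor:Mukai} proves it for all irrational ruled surfaces with $e\geq0$, where \cite{P1} also requires $e\geq(g-3)/2$.
\end{remark}

The proof rests on one observation. If the sections of a bundle on $C$ can be prescribed freely at $n$ points, then they have a Lagrange basis, and any $j$ members of this basis vanish simultaneously at $n-j$ of the points. We must show that a certain bundle on $C$ has no nonzero map to $K_C$. The observation produces sections vanishing at $g$ general points, and every map to $K_C$ kills such sections.

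Several ingredients have precedents. Sections adapted to general points are the tool behind Green's vanishing theorem \cite[(3.a.1)]{Green}, and general points are used to study kernel bundles in \cite{GL}. Comparing the kernel bundle of $L$ with one pulled back from $C$ is the method of \cite{Butler} and \cite{P1}. They use all of $\pi_*L$, whereas we first degenerate $X$ to a split surface, a standard device, and then use a subbundle of rank two.

Section 2 recalls the cohomological form of $N_p$ and proves the interpolation lemma. Section 3 contains the proofs of the results above, and ends by recovering the statements of \cite{P1} on elliptic ruled surfaces with $e=-1$. Section 4 lists two remaining questions.

\section{Preliminary}

\subsection{Notations and Conventions}
The ground field is algebraically closed, and $C$ is a smooth projective curve of genus $g\geq1$.

For a vector bundle $\F$ on $C$, the fiber at $x$ is $\F_x$. If $V=H^0(\F)$ and $D\subset C$ is finite, then $V(-D)$ is the space of sections vanishing on $D$. We say that $\F$ is \emph{generated by} some line bundles if it is a quotient of a finite direct sum of them.

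For a globally generated bundle $\G$ on any variety, $\M_\G$ is the kernel of the evaluation map $H^0(\G)\otimes\O\to\G$.

\subsection{Cohomological interpretation of property $N_p$}
Let $L$ be ample and globally generated on $Y$, and put $V=H^0(L)$. For $m\geq0$ there is an exact sequence
\begin{equation}\label{eq:Koszul}
0\to\wedge^{m+1}\M_L\to\wedge^{m+1}V\otimes\O_Y\xrightarrow{\ \partial\ }\wedge^m\M_L\otimes L\to0,
\end{equation}
where $\partial(v_0\wedge\dots\wedge v_m)=\sum(-1)^i\,v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_m\otimes v_i$. The next criterion is standard (cf. \cite[\S1]{GL}).

\begin{lemma}\label{lem:criterion}
Suppose that $H^1(L^q)=H^2(L^{q-1})=0$ for all $q\geq1$. Then $L$ has property $N_p$ if and only if $H^1(\wedge^m\M_L\otimes L)=0$ for $1\leq m\leq p+1$.
\end{lemma}

\begin{proof}
Computing Tor with the Koszul complex shows that $k_{i,j}$ is the dimension of the cokernel of $\wedge^{i+1}V\otimes H^0(L^{j-1})\to H^0(\wedge^i\M_L\otimes L^j)$. By \eqref{eq:Koszul}, for $j\geq2$ this cokernel is $H^1(\wedge^{i+1}\M_L\otimes L^{j-1})$. For $j\geq3$ it embeds in $H^2(\wedge^{i+2}\M_L\otimes L^{j-2})$. We apply the lemma only to curves and surfaces, and assume from now on that $\dim Y\leq2$. Then the last group is a quotient of $\wedge^{i+3}V\otimes H^2(L^{j-3})=0$.
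\end{proof}

\subsection{Ruled Surfaces}\label{ss:ruled}
Write $X=\P_C(\E)$, where $C_0$ corresponds to an extension
\begin{equation}\label{eq:ext}
0\to\O_C\to\E\to\mathfrak e\to0,\qquad\deg\mathfrak e=-e.
\end{equation}
Let $L=\O_X(aC_0)\otimes\pi^*B$ with $a\geq1$ and $\deg B=b$, and put
\[
A=L_C=B\otimes\mathfrak e^a,\qquad d=\deg A=b-ae.
\]
By \eqref{eq:ext}, the bundle $\pi_*L=S^a\E\otimes B$ has a filtration with quotients
\[
L_k=B\otimes\mathfrak e^{a-k},\qquad\deg L_k=d+ke\qquad(0\leq k\leq a).
\]
Here $L_a=B$ is a subbundle and $L_0=A$ is a quotient.

Suppose that every $L_k$ has degree at least $2g$; for $e\geq0$ this means $d\geq2g$. Then the $L_k$ are ample, nonspecial and globally generated. So $L$ is ample and globally generated, $h^0(L)=\sum h^0(L_k)$, and $H^0(L)\to H^0(A)$ is onto. Since $H^i(X,L^q)=H^i(C,\pi_*L^q)$ for $q\geq0$, the corresponding filtration of $\pi_*L^q$ shows that Lemma \ref{lem:criterion} applies to $L$. It also applies to $A$.

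\subsection{Interpolation on a curve}
We say that $H^0(\F)$ \emph{separates} a finite set $\Gamma\subset C$ if it surjects onto $\bigoplus_{x\in\Gamma}\F_x$. For a line bundle $T$ and a general set $\Gamma$ of $n$ points, $h^0(T(-\Gamma))=\max\{0,h^0(T)-n\}$. With Riemann--Roch this gives two facts.
\begin{enumerate}
\item[(G1)] If $\F$ is a direct sum of line bundles of degree at least $g-1+n$, then $H^0(\F)$ separates $n$ general points.
\item[(G2)] If $\deg T\leq2g-1$, then $h^0(T)\leq g$. So no nonzero section of $T$ vanishes on a general set of $g$ points.
\end{enumerate}
Whenever we choose a general set, we choose it so that its finitely many subsets are general too.

\begin{lemma}\label{lem:Lagrange}
Suppose that $V=H^0(\F)$ separates a set $\Gamma$ of $n$ points, and let $0\leq j\leq n$. Then $\wedge^jV$ is spanned by the subspaces $\wedge^jV(-D)$ with $D\subset\Gamma$ and $|D|=n-j$.
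\end{lemma}

\begin{proof}
Lift a basis of each summand of $\bigoplus_{x\in\Gamma}\F_x$ to $V$, and add a basis of $V(-\Gamma)$. Each member of the resulting basis of $V$ is nonzero at no more than one point of $\Gamma$. So any $j$ members have at least $n-j$ common zeros in $\Gamma$.
\end{proof}

\noindent The first application includes Green's theorem.

\begin{lemma}\label{lem:curve}
Let $T$ be a line bundle on $C$ of degree $t\geq2g$, and let $k\geq0$.
\begin{enumerate}
\item $\wedge^k\M_T$ is generated by line bundles of degree $-g-k$.
\item If $t\geq2g+k$, then $H^1(\wedge^k\M_T\otimes T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k\leq\operatorname{rank}\M_T=t-g$. Apply Lemma \ref{lem:Lagrange} to $t-g+1$ general points, with $j=k+1$. By \eqref{eq:Koszul}, the bundle $\wedge^k\M_T\otimes T$ is generated by sections each of which vanishes on a general set $D$ of $t-g-k$ points. So it is generated by the line bundles $\O_C(D)$, which proves (1). In (2) we have $|D|\geq g$, so $h^1(\O_C(D))=h^0(K_C(-D))=0$ by (G2).
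\end{proof}

\section{Main Theorems}

\noindent We keep the notation of \S\ref{ss:ruled}, fix $m\geq1$, and put
\[
\F=\pi_*L,\qquad V=H^0(X,L)=H^0(C,\F),\qquad\cZ=\pi_*(\wedge^m\M_L\otimes L).
\]

\begin{lemma}\label{lem:filtration}
Let $\G\subset\F$ be a globally generated subbundle of rank two such that $\pi^*\G\to L$ is onto, and put $W=H^0(\G)$. Then $H^1(X,\wedge^m\M_L\otimes L)=H^1(C,\cZ)$, and $\cZ$ has a filtration with quotients
\begin{align*}
P_i&=\wedge^i\M_\G\otimes\wedge^{m-i}(V/W)\otimes\F&&(0\leq i\leq m),\\
Q_i&=\wedge^{i-1}\M_\G\otimes\wedge^{m-i}(V/W)\otimes\det\G&&(1\leq i\leq m).
\end{align*}
For $x\in C$ we have $\wedge^mV(-x)\otimes\F_x\subset\cZ_x\subset\wedge^mV\otimes\F_x$. If $\nu\in\wedge^i(\M_\G)_x$, $\beta\in\wedge^{m-i}V(-x)$ and $u\in\F_x$, then $\nu\otimes\bar\beta\otimes u\in(P_i)_x$ is the class of $(\nu\wedge\beta)\otimes u\in\wedge^mV(-x)\otimes\F_x$.
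\end{lemma}

\begin{proof}
Let $\M_W$ be the kernel of $W\otimes\O_X\to L$. Then $\pi^*\M_\G\subset\M_W\subset\M_L$, with
\[
\M_W/\pi^*\M_\G=\ker(\pi^*\G\to L)=\pi^*\det\G\otimes L^{-1},\qquad\M_L/\M_W=(V/W)\otimes\O_X.
\]
Hence $\wedge^m\M_L\otimes L$ is filtered with quotients $\wedge^i\M_W\otimes\wedge^{m-i}(V/W)\otimes L$. Refine this filtration by the sequences
\[
0\to\pi^*(\wedge^i\M_\G)\otimes L\to\wedge^i\M_W\otimes L\to\pi^*(\wedge^{i-1}\M_\G\otimes\det\G)\to0.
\]
On a fiber of $\pi$ each quotient is now a sum of copies of $\O_{\P^1}(a)$ or $\O_{\P^1}$, and has no $H^1$. So on all terms $R^1\pi_*$ vanishes and $\pi_*$ commutes with passing to fibers. This gives the equality of cohomology groups and the filtration of $\cZ$. The last assertions hold by construction, because along $\pi^{-1}(x)$ the bundle $\M_L$ contains the constant bundle $V(-x)$, and $\pi^*\M_\G$ is the constant bundle $W(-x)$.
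\end{proof}

\begin{proposition}\label{prop:key}
Assume that $e\geq0$, $d\geq2g+m-1$ and $d+e\geq2g+m$. If $H^1(C,\wedge^m\M_A\otimes A)=0$, then $H^1(X,\wedge^m\M_L\otimes L)=0$.
\end{proposition}

\begin{proof}
Multiply the class of the extension \eqref{eq:ext} by $t\in\mathbb A^1$. This gives a smooth family $(X_t,L_t)$ which is isomorphic to $(X,L)$ for $t\neq0$ and split for $t=0$. The line bundles $A$ and $B$ do not change. By \S\ref{ss:ruled} neither does $h^0(L_t)$, so the $\M_{L_t}$ form a vector bundle on the total space. By semicontinuity we may therefore assume $\E=\O_C\oplus\mathfrak e$. Then
\[
\F=A\oplus\F',\qquad\F'=\textstyle\bigoplus_{k=1}^aL_k.
\]
On each fiber of $\pi$ the summands $A$ and $B$ give the $a$-th powers of the two homogeneous coordinates. So Lemma \ref{lem:filtration} applies to $\G=A\oplus B$. By Serre duality it remains to show that every homomorphism $\varphi:\cZ\to K_C$ is zero.

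\medskip
\noindent\emph{Step 1. For every $x\in C$, the map $\varphi_x$ kills $\wedge^mV(-x)\otimes\F_x$.}

For $\eta\in\wedge^mV(-x)$ and $v\in V$, the section $\partial(v\wedge\eta)$ of $\cZ$ has value $\eta\otimes v(x)$ at $x$. As $\F$ is globally generated, it suffices to show that $\varphi(\partial\omega)=0$ for all $\omega$ in
\[
\wedge^{m+1}V=\wedge^{m+1}H^0(A)+H^0(\F')\wedge(\wedge^mV).
\]
If $\omega\in\wedge^{m+1}H^0(A)$, then $\partial\omega$ is a section of the subsheaf $\wedge^m\M_A\otimes A$ of $\cZ$. On this subsheaf $\varphi$ vanishes, by the hypothesis and Serre duality.

For the second summand, take a general set $\Gamma$ of $g+m+1$ points. By (G1) and our two inequalities, $H^0(\F')$ separates $\Gamma$, and $V$ separates every subset $\Gamma'$ of $g+m$ points. By Lemma \ref{lem:Lagrange}, $H^0(\F')$ is spanned by sections $v$ each vanishing on some such $\Gamma'$. Given $v$, the same lemma spans $\wedge^mV$ by elements $\eta\in\wedge^mV(-D)$ with $D\subset\Gamma'$ and $|D|=g$. The section $\varphi(\partial(v\wedge\eta))$ of $K_C$ then vanishes on $D$, so it is zero by (G2).

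\medskip
\noindent\emph{Step 2. $\varphi=0$.}

Otherwise, consider the smallest term of the filtration of $\cZ$ on which $\varphi$ is nonzero. There $\varphi$ induces a nonzero map $\bar\varphi$ from some $P_i$ or $Q_i$ to $K_C$. Since $\M_\G=\M_A\oplus\M_B$, Lemma \ref{lem:curve}(1) shows that $\wedge^i\M_\G$ is generated by line bundles of degree $-2g-i$. Thus $Q_i$ is generated by line bundles of degree at least
\[
-2g-(m-1)+2d\geq d>2g-2,
\]
and has no nonzero map to $K_C$. So the source of $\bar\varphi$ is some $P_i$.

The bundle $\wedge^i\M_\G\otimes\F$ is generated by line bundles $T$ of degree at least $-2g-m+d\geq-1$. Fix one of the generating maps $T\to\wedge^i\M_\G\otimes\F$. Each $\beta\in\wedge^{m-i}V$ gives a composite
\[
s_\beta:\ T\longrightarrow\wedge^i\M_\G\otimes\F\xrightarrow{\ \otimes\bar\beta\ }P_i\xrightarrow{\ \bar\varphi\ }K_C.
\]
This is a section of $K_C\otimes T^{-1}$, a line bundle of degree at most $2g-1$. If $\beta\in\wedge^{m-i}V(-D)$, then $s_\beta$ vanishes on $D$, by Step 1 and the last assertion of Lemma \ref{lem:filtration}. By Lemma \ref{lem:Lagrange}, applied to $g+m$ general points, $\wedge^{m-i}V$ is spanned by such $\beta$ with $D$ general and $|D|=g+i$. So every $s_\beta$ is zero by (G2). As this holds for each generating map, $\bar\varphi=0$, a contradiction.
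\end{proof}

\noindent The opposite implication is immediate.

\begin{lemma}\label{lem:converse}
Suppose that every $L_k$ has degree at least $2g$. If $L$ has property $N_p$, then so does $A$.
\end{lemma}

\begin{proof}
The map $V\to H^0(A)$ is onto, and $H^1(\O_X)\to H^1(\O_{C_0})$ is an isomorphism. By \eqref{eq:Koszul} on $C_0$, the composite
\[
\wedge^{m+1}V\otimes H^1(\O_X)\to\wedge^{m+1}H^0(A)\otimes H^1(\O_{C_0})\xrightarrow{\ \partial\ }H^1(\wedge^m\M_A\otimes A)
\]
is therefore onto for every $m$. It factors through $H^1(X,\wedge^m\M_L\otimes L)$, because $\partial$ commutes with restriction. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $1\leq m\leq p+1$. In both parts of the theorem, $d\geq2g+m-1$ and $d+e\geq2g+m$. The group $H^1(\wedge^m\M_A\otimes A)$ vanishes in (1) by Lemma \ref{lem:curve}(2). In (2) it vanishes if $A$ has property $N_p$, by Lemma \ref{lem:criterion}. In either case Proposition \ref{prop:key} and Lemma \ref{lem:criterion} give $N_p$ for $L$. The other implication of (2) is Lemma \ref{lem:converse}.
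\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:elliptic}]
The conditions are sufficient by Theorem \ref{thm:main}(1). If $L$ has property $N_p$, then it is very ample, so $a\geq1$ and $d\geq3$. By Lemma \ref{lem:converse}, $A$ has property $N_p$. But $\M_A$ has rank $d-1$, so $\wedge^{d-1}\M_A\otimes A=\O_C$, which has nonzero $H^1$. Lemma \ref{lem:criterion} forces $d-1>p+1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:Mukai}]
We have $K_X\cdot f=-2$ and $K_X\cdot C_0=2g-2+e$. So the adjoint bundle has $a\geq q-2\geq1$ and $d\geq2g-2+e+q\geq2g+1+p$.
\end{proof}

\begin{remark}
Park also treats complex elliptic ruled surfaces with $e=-1$ \cite[Theorem 1.4(2),(3)]{P1}. He shows that $N_p$ holds if $a\geq1$ and $a+2b\geq2p+5$, and that for $a=1$ this condition, $b\geq p+2$, is necessary. For completeness we derive both statements. Necessity follows as in the proof of Corollary \ref{cor:elliptic}, since $\deg L_0=b+1\geq3$ and $\deg L_1=b\geq2$.

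For sufficiency we use slopes, as Park does, and three known facts about a complex elliptic curve. Stable bundles of rank two and degree one are all twists of one another \cite{Atiyah}. Tensor products, symmetric powers and exterior powers of semistable bundles are semistable. If $\G$ is semistable of slope $\mu\geq2$, then $\M_\G$ is semistable, of slope $-\mu/(\mu-1)$. (For the last two see \cite[\S\S1--2]{Butler}.)

Let $\rho:C'\to C$ be a connected \'etale double cover, with involution $\sigma$. For a line bundle $U$ of degree one on $C'$, the bundle $\rho_*U$ has degree one and pulls back to $U\oplus\sigma^*U$, so it is stable. Hence $\E\cong\rho_*U$ for a suitable $U$. The invariant subbundle $(U^a\oplus\sigma^*U^a)\otimes\rho^*B$ of $\rho^*\F$ descends to a subbundle $\G\subset\F$ with $\pi^*\G\to L$ onto. Both $\G$ and $\F$ are semistable of slope $\mu=b+a/2>p+2$, and $\pi_*L^q$ is semistable of slope $q\mu$. So Lemmas \ref{lem:criterion} and \ref{lem:filtration} apply. For $m\leq p+1$, every nonzero $P_i$ or $Q_i$ is semistable of slope at least $\mu-(p+1)\mu/(\mu-1)>0$, and thus has no $H^1$. This gives $N_p$.
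\end{remark}

\section{Open questions}

\subsection{The boundary case for $e=0$}
A surface with $e=0$ can have two minimal sections on which $L$ behaves differently. For this reason Theorem \ref{thm:main}(2), and Conjecture 2 of \cite[\S4]{P1} as stated for a fixed $C_0$, fail when $e=0$.

\begin{example}\label{ex:ezero}
Let $p\geq1$, and let $C$ be a nonhyperelliptic complex curve of genus $g>p+2$. Take $B=K_C(D)$ with $D$ effective of degree $p+2$, and take $A$ general of the same degree $2g+p$. By Theorem \ref{thm:curves}(2), $A$ has property $N_p$ and $B$ does not. Choose $\mathfrak e$ with $\mathfrak e^a=A\otimes B^{-1}$, and put $X=\P_C(\O_C\oplus\mathfrak e)$ and $L=\O_X(aC_0)\otimes\pi^*B$. Then $L$ restricts to $A$ on $C_0$ and to $B$ on a second minimal section. By Lemma \ref{lem:converse}, applied to that section, $L$ does not have property $N_p$.
\end{example}

\begin{question}
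Let $e=0$, $a\geq1$ and $b=2g+p$. If the restriction of $L$ to every minimal section has property $N_p$, does $L$ have it?
\end{question}

\subsection{Stable Cases}
When $e<0$, splitting the extension \eqref{eq:ext} replaces $\F$, which has slope $b-ae/2$, by a bundle with a summand of the smaller degree $b$. The loss grows with $a$, so our degeneration gives no bound in terms of the slope alone.

\begin{question}
Let $X$ be a complex ruled surface with $e<0$, and let $a\geq1$. Does $b-ae/2\geq2g+1+p$ imply property $N_p$?
\end{question}

\end{document}
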